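\documentclass[aps,prd,reprint,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Photon-jet limits on exotic composite quarks at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Composite quarks of charge $+(5/3)e$ and $-(4/3)e$ occur in weak-isospin multiplets with $I_W=1$ and $I_W=3/2$. For $\Lambda=m_*$ their projected 3-$\sigma$ reach in the $\ell\nu jj$ channel, with 3000 fb$^{-1}$, is 3.28 and 4.14 TeV respectively. We show that data already recorded go beyond this. The same multiplets contain states that are produced by $\gamma$, $Z$ and $W$ fusion and decay to a photon and a jet with a branching ratio of 23\% or 15\%. We derive their tree-level cross sections, including $\gamma$--$Z$ interference, and correct the identical-quark interference term in the literature. We prove that their fusion rate is at least a fixed fraction of that of the charge-$5/3$ quark, for any parton densities. An analytic leading-order evaluation, compared with ATLAS and CMS photon-jet results, excludes at 95\% C.L. masses from 3 TeV, where our analysis starts, up to 4.3 TeV for $I_W=1$ and up to 5.0 TeV for $I_W=3/2$. With the background bounded by data, the 3-$\sigma$ reach at 3000 fb$^{-1}$ rises to 5.3 and 5.7 TeV.
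\end{abstract}

\maketitle

\section{Introduction}

If quarks have constituents, they should have excited states near the compositeness scale $\Lambda$, linked to the ordinary quarks by magnetic transitions~\cite{ELP,CMaS}. Most collider work concerns excited quarks $q^*$ of weak isospin $I_W=0$ or $1/2$, which are formed in quark-gluon collisions~\cite{BHZ,BSZ}. Their decay $q^*\to q\gamma$ has been searched for by ATLAS and CMS with about 36 fb$^{-1}$~\cite{ATLAS17,CMS17} and with the full Run II samples~\cite{CMS23,ATLAS26}. Both experiments now exclude the benchmark $q^*$ up to 6.0 TeV.

Pancheri and Srivastava~\cite{PS} pointed out that $I_W=1$ and $I_W=3/2$ are also allowed. These multiplets contain quarks $U^+$ and $D^-$ of charge $+(5/3)e$ and $-(4/3)e$. They have no transition coupling to the gluon, so the benchmark mass limits do not apply to them.

Their LHC phenomenology was worked out by Panella \emph{et al.}~\cite{Panella}, who simulated $pp\to U^+j\to\ell\nu jj$ at $\sqrt s=13$ TeV with $\Lambda=m_*$. For $(30,300,3000)$ fb$^{-1}$ they found a 3-$\sigma$ reach of $(2.23,2.78,3.28)$ TeV for $I_W=1$ and $(2.93,3.54,4.14)$ TeV for $I_W=3/2$. They left the exploration of the $(\Lambda,m_*)$ plane open.

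Other studies have treated the leptons of the model~\cite{Biondini} and unitarity constraints on effective composite interactions~\cite{Unitarity}. Operators coupling a quark and a $W$ to large multiplets were catalogued in Ref.~\cite{Portal}. Pair production of quarks decaying to $Wq$ is excluded up to about 1.5 TeV~\cite{ATLASpair}. To our knowledge, Ref.~\cite{Panella} remains the best quantitative result for these multiplets.

Here we use the other members of the same multiplets. The $U^+$ is necessarily accompanied by a state of charge $+(2/3)e$ with the same mass, which couples to $W^3$ and hence to the photon. Since no gluon channel is open, its branching ratio to a photon is about ten times that of the benchmark $q^*$. We therefore study
\begin{equation}
pp\to U j,\ Dj\ \to\ \gamma\,j\,j\,,
\end{equation}
where the photon and the leading jet form a narrow resonance.

The neutral couplings are already present in Ref.~\cite{PS}, and photon-induced production of excited doublets without a gluon coupling was searched for at HERA~\cite{H1}. What we add is the LHC rate for the higher multiplets, its relation to the $U^+$ rate, and the resulting limits. The calculation is analytic. No events are simulated, and the experimental inputs are numbers quoted by the collaborations.

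Section~\ref{sec:model} gives the couplings and branching ratios. In Sec.~\ref{sec:xsec} we derive the partonic and hadronic cross sections. Section~\ref{sec:sig} treats the acceptance and the background, Sec.~\ref{sec:limits} presents the limits and the discovery reach, and Sec.~\ref{sec:concl} concludes.

\section{The extended weak-isospin multiplets}
\label{sec:model}

We use the model of Refs.~\cite{PS,Panella} without changes. For $I_W=1$ there are two triplets, $(U^+,U,D)$ coupled to $u_R$ and $(U,D,D^-)$ coupled to $d_R$. For $I_W=3/2$ there is a quartet $(U^+,U,D,D^-)$ coupled to $(u_L,d_L)$. For a member $\Psi$, a light quark $q$ of chirality $\chi$, and $V=W^\pm,W^3$, the interaction is
\begin{equation}
\label{lag}
{\cal L}=\frac{gf}{\Lambda}\,C\;\bar\Psi\sigma^{\mu\nu}P_\chi q\;\partial_\nu V_\mu+\text{h.c.}
\end{equation}
As in Ref.~\cite{Panella}, there are no contact or Yukawa interactions. The non-abelian part of the field strength does not enter the tree amplitudes used below.

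For the triplets $|C|=1$. The state $U$ of the first triplet couples only to $uW^3$, and the state $D$ of the second only to $dW^3$. For the quartet $C$ is a Clebsch-Gordan coefficient:
\begin{equation}
C^2=\begin{cases}
1 & U^+\to uW^+,\quad D^-\to dW^-,\\
2/3 & U\to uW^3,\quad D\to dW^3,\\
1/3 & U\to dW^+,\quad D\to uW^-.
\end{cases}
\end{equation}
We write $C_3$ for the coefficient of $W^3$, so that $C_3^2=1$ or $2/3$.

Gauge invariance gives all members of a multiplet the same mass $m_*$. Electroweak breaking splits them by amounts of order $v^2/\Lambda\sim10$ GeV. This is below the mass resolution and too small for cascade decays to matter.

Since $W^3=s_WA+c_WZ$, the photon and $Z$ couplings are $C_\gamma=s_WC_3$ and $C_Z=c_WC_3$. The two-body width~\cite{BSZ,Panella} is
\begin{equation}
\Gamma(\Psi\to qV)=C_V^2\,\frac{\alpha_W f^2m_*^3}{4\Lambda^2}\,(1-r)^2\Big(1+\frac r2\Big),
\end{equation}
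with $r=M_V^2/m_*^2$ and $\alpha_W=g^2/4\pi$. We take $s_W^2=0.231$ and $\alpha_W=1/(128s_W^2)$, and set $f=1$, $\Lambda=m_*$ unless stated otherwise. For $r\ll1$ every member then has $\Gamma/m_*=0.85\%$. The states coupled to $W^3$ have
\begin{equation}
\label{BR}
{\cal B}_\gamma=C_3^2s_W^2=\begin{cases}0.231,& I_W=1,\\ 0.154,& I_W=3/2,\end{cases}
\end{equation}
independently of $f$ and $\Lambda$.

\section{Production cross sections}
\label{sec:xsec}

\subsection{Partonic cross sections}

Consider $q(p_1)\,q'(p_2)\to\Psi(P)\,q''(p_3)$. The quark $q'$ emits a boson of momentum $k=p_2-p_3$, which excites $q$. We set
\begin{align}
\hat s&=(p_1+p_2)^2,& \hat t&=k^2=-Q^2,\nonumber\\
\hat u&=(p_1-p_3)^2,& z&=m_*^2/\hat s .
\end{align}
The amplitude is $(g^2f/\Lambda)\,C\,d(Q^2)\,{\cal A}$, where
\begin{equation}
{\cal A}=\bar u(P)\,\sigma^{\mu\nu}k_\nu\,u(p_1)\,J_\mu
\end{equation}
and $J_\mu$ is the conserved chiral current of the emitter.

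For $W$ exchange the emitter is left-handed and
\begin{equation}
d_W=\frac{1}{\sqrt2\,(Q^2+M_W^2)} .
\end{equation}
For neutral exchange, let the emitter have charge $e_q$ and isospin $T_3$. The photon and $Z$ terms add coherently:
\begin{align}
\label{dzero}
d_0&=\frac{e_qs_W^2}{Q^2}+\frac{T_3-e_qs_W^2}{Q^2+M_Z^2}\nonumber\\
&=\frac{T_3\,w+e_qs_W^2\,(1-w)}{Q^2},\qquad w=\frac{Q^2}{Q^2+M_Z^2}.
\end{align}
For a right-handed emitter the two terms cancel when $Q\gg M_Z$, because it carries no isospin. This coherence is familiar from electroweak parton densities~\cite{CC,CHT}. It means that the rate cannot be obtained from a photon density alone.

To evaluate ${\cal A}$, take $q$ left-handed, $u(p_1)=|1\rangle$. Since $J\cdot k=0$, we have $\sigma^{\mu\nu}J_\mu k_\nu=i(\gamma\cdot J)(\gamma\cdot k)$. For a left-handed emitter the Fierz identity gives
\[
\gamma\cdot J=2\big(|2\rangle[3|+|3]\langle2|\big),
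\]
and for a right-handed one the labels 2 and 3 are exchanged. Hence, for equal ($+$) and opposite ($-$) helicities,
\begin{align}
{\cal A}_+&=2i\,\bar u(P)|2\rangle\,[32]\langle21\rangle ,\nonumber\\
{\cal A}_-&=-2i\,\bar u(P)|3\rangle\,[23]\langle31\rangle .
\end{align}
Summing over the spin of $\Psi$, with $2P\cdot p_2=m_*^2-\hat u$ and $2P\cdot p_3=\hat s-m_*^2$, we get
\begin{equation}
\label{Asq}
|{\cal A}_+|^2=4\hat s\,Q^2(m_*^2-\hat u),\quad
|{\cal A}_-|^2=4\hat t\hat u\,(\hat s-m_*^2).
\end{equation}
Parity gives the same result for a right-handed $q$. Each helicity configuration thus contributes to the spin-averaged cross section
\begin{equation}
\label{master}
\frac{d\hat\sigma}{dQ^2}=\sigma_0\,C^2\,Q^2d^2\,h_\pm,\qquad
\sigma_0=\frac{\pi\alpha_W^2f^2}{\Lambda^2},
\end{equation}
for $0<Q^2<\hat s(1-z)$, where
\begin{equation}
h_+=1-\frac{Q^2}{\hat s},\qquad h_-=(1-z)\Big(1-z-\frac{Q^2}{\hat s}\Big).
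\end{equation}
For $d=d_W$ this reproduces the squared $t$-channel terms of Ref.~\cite{Panella}. For $Q\ll M_Z$ the sum over emitter helicities gives the usual photon flux factor $1+(1-z)^2$.

When the two quarks have the same helicity, the crossed diagram can interfere. Including the Fermi sign, its spinor factor is ${\cal A}_+'=2i\,\bar u(P)|1\rangle[31]\langle21\rangle$. Momentum conservation and the Dirac equation give
\begin{equation}
{\cal A}_++{\cal A}_+'=-2im_*\langle21\rangle\,\bar u(P)|3],
\end{equation}
whose square is $4\hat s\,m_*^2(\hat s-m_*^2)$. Subtracting the two squares given by Eq.~\eqref{Asq} leaves $2\,\text{Re}\,{\cal A}_+{\cal A}_+'^*=-8\hat s\hat t\hat u$. The color factor is $1/3$, so that
\begin{equation}
\label{interf}
\frac{d\hat\sigma_{\rm int}}{dQ^2}=-\frac23\,\sigma_0\,\frac{\hat t\hat u}{\hat s}\,(Cd)_{t}\,(Cd)_{u}.
\end{equation}

For $uu\to U^+d$ this differs from Sec.~III\,A of Ref.~\cite{Panella}. The numerator $\hat s\hat t\hat u+\frac38\hat u\hat t\,m_*^2$ given there should read $-\frac43\hat s\hat t\hat u$. The interference is destructive, and is about 2\% of the hadronic rate.

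In each quartet channel of interest ($uu\to Uu$, $dd\to Dd$, $ud\to Ud$, $ud\to Du$) one has $|\hat t\hat u\,(Cd)_t(Cd)_u|\le1/6$. Therefore
\begin{equation}
\label{intbound}
|\hat\sigma_{\rm int}|\le\sigma_0(1-z)/9 ,
\end{equation}
and we subtract this maximum value. For the triplets only right-handed emitters interfere. The cancellation in Eq.~\eqref{dzero} makes that term negligible, since it is suppressed by powers of $M_Z^2/\hat s$.

\subsection{A bound independent of the parton densities}

Every parton that can turn a $u$ quark into $U^+$ by emitting a $W^+$ can also turn it into $U$ by neutral exchange. The kinematics and the function $h_\pm$ are the same.

Put $y=Q^2/M_Z^2$ and $\kappa=2|e_q|s_W^2$, and use $M_W=c_WM_Z$. For the left-handed fields $e_q$ and $T_3$ have the same sign, so
\begin{equation}
\frac{\sqrt2\,|d_0|}{d_W}=1+\frac{(\kappa-s_W^2)\,y+\kappa c_W^2}{y(1+y)} .
\end{equation}
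For up-type emitters $\kappa>s_W^2$, and the ratio exceeds one. For down-type emitters the ratio is
\[
1-\frac{s_W^2}{3}\,\frac{y-2c_W^2}{y(1+y)}>0.99,
\]
because $2c_W^2>3/2$ and $(y-\frac32)/[y(1+y)]<0.128$ for all $y>0$.

Thus $d_0^2\ge0.49\,d_W^2$ at every point of phase space. All other neutral fusion terms are positive. For any non-negative parton densities and any $f$, $\Lambda$ and $m_*$, the fusion terms therefore obey
\begin{equation}
\label{pdfind}
\sigma{\cal B}_\gamma\ \ge\ 0.49\,C_3^4s_W^2\;\sigma(U^+j).
\end{equation}
The coefficient is $0.113$ for $I_W=1$ and $0.050$ for $I_W=3/2$. The bound omits only the small term~\eqref{interf} and the annihilation diagrams, which need an antiquark and have no collinear logarithm.

\subsection{Rates at the LHC}

The actual rate is larger than Eq.~\eqref{pdfind} requires. We keep only valence quarks and virtualities above $Q_0=2$ GeV. The omitted sea-quark, elastic and low-$Q^2$ contributions are positive, so we underestimate the leading-order rate.

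As in the structure-function approach~\cite{HVW,LUX}, the density of the emitter is evaluated at $Q$. That of the struck quark is evaluated at $m_*$. With $\tau=m_*^2/s$, and a factor 2 for the two beams,
\begin{align}
\label{hadr}
\sigma&=2\sigma_0\,F(\tau),\\
F&=\sum\int dx_1dx_2\,dQ^2\,q(x_1,m_*)\,q'(x_2,Q)\,C^2Q^2d^2h_\pm ,\nonumber
\end{align}
where $z=\tau/x_1x_2$. The sum runs over flavors, helicities and the states with a photon decay. At fixed $m_*$, the moments $F_N=\int_0^1d\tau\,\tau^{N-1}F(\tau)$ factorize into moments of the densities and of $h_\pm$.

We use the MSTW 2008 leading-order densities~\cite{MSTW}. At 1 GeV they are
\begin{align}
xu_v={}&1.4335\,x^{0.45232}(1-x)^{3.0409}\nonumber\\
&\times(1-2.3737\sqrt x+8.9924\,x),\nonumber\\
xd_v={}&5.0903\,x^{0.71978}(1-x)^{5.1244}\nonumber\\
&\times(1-4.3654\sqrt x+7.4730\,x).
\end{align}
The coupling $\alpha_s(1\,\text{GeV})=0.68183$ runs at one loop, with thresholds at 1.4 and 4.75 GeV and at most five flavors.

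The moments $u_N=\int dx\,x^Nu_v$ are sums of beta functions. They evolve as
\begin{gather}
u_N(Q)=u_N(1\,\text{GeV})\,e^{-\gamma_N\xi(Q)},\quad \xi=\int\frac{\alpha_s}{4\pi}\,d\ln Q^2,\nonumber\\
\gamma_N=\frac43\Big[4S_{N+1}-3-\frac{2}{(N+1)(N+2)}\Big],
\end{gather}
where $S_n=\sum_{j\le n}1/j$, $\xi(M_Z)=0.19526$ and $\xi(5\,\text{TeV})=0.26301$. The ratio $\delta_N$ of the $d_v$ and $u_v$ moments does not depend on the scale. We define $E_N(Q)=u_N(Q)/u_N(M_Z)$.

With $\rho=Q^2/m_*^2$, the range of $z$ is $0<z<1/(1+\rho)$. The moments $H^\pm_N=N\int dz\,z^{N-1}h_\pm$ are
\begin{align}
H_N^+&=(1+\rho)^{-N}\Big[1-\frac{N\rho}{(N+1)(1+\rho)}\Big],\nonumber\\
H_N^-&=\omega_N(1+\rho)^{-N}\Big[1+\frac{N\rho}{2(1+\rho)}\Big],
\end{align}
with $\omega_N=2/[(N+1)(N+2)]$.

There remains an integral over $\ln Q^2$, in which $E_N$ varies slowly. We replace each rapidly varying factor by the step or delta function with the same integral:
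\begin{align}
(1-w)^2&\to\theta(M_Z^2/e-Q^2),\nonumber\\
w^2&\to\theta(Q^2-eM_Z^2),\nonumber\\
w(1-w)&\to\delta\big(\ln (Q^2/M_Z^2)\big),\nonumber\\
H_N^\pm(\rho)&\to H_N^\pm(0)\,\theta(Q_\pm^2-Q^2).
\end{align}
Here $e$ is Euler's number, and $M_W$ replaces $M_Z$ for $W$ exchange. The upper limits follow from $\int_\epsilon^\infty(1+\rho)^{-N}d\rho/\rho=-\ln\epsilon-S_{N-1}+O(\epsilon)$:
\begin{equation}
\ln\frac{Q_+^2}{m_*^2}=-S_{N-1}-\frac1{N+1},\qquad
\ln\frac{Q_-^2}{m_*^2}=-S_{N-1}+\frac12 .
\end{equation}
For constant $E_N$ these replacements are exact up to power corrections in $M_Z^2/m_*^2$. The leading error at a step is half its variance in $\ln Q^2$, which is about 2, times $dE_N/d\ln Q^2$. It is below 2\% of the result.

Three kinds of integral are then needed:
\begin{equation}
I_\gamma=\int_{Q_0^2}^{M_Z^2/e}\!\frac{dQ^2}{Q^2}E_N,\qquad
I^\pm_{V}=\int_{eM_V^2}^{Q_\pm^2}\!\frac{dQ^2}{Q^2}E_N ,
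\end{equation}
with $V=Z,W$. Between flavor thresholds the primitive is $4\pi E_N/[(\beta_0-\gamma_N)\alpha_s]$, where $\beta_0=11-2n_f/3$.

Summed over $u$ and $d$, the right-handed and left-handed neutral emitters give respectively
\begin{align}
R&=\tfrac19s_W^4(4+\delta_N)\,I_\gamma ,\nonumber\\
L^\pm&=R+\tfrac13s_W^2(2+\delta_N)+\tfrac14(1+\delta_N)\,I_Z^\pm .
\end{align}
The struck quark is right-handed for the triplets and left-handed for the quartet. Writing $F_N=u_N(m_*)\,u_N(M_Z)\,K_N/N$, we obtain
\begin{align}
\label{K}
K_N^{(1)}={}&(1+\delta_N)\,(R+\omega_NL^-),\nonumber\\
K_N^{(3/2)}={}&\tfrac23(1+\delta_N)\,(L^++\omega_NR)+\tfrac13\delta_NI_W^+\nonumber\\
&-\frac{1+4\delta_N+\delta_N^2}{18(N+1)} .
\end{align}
The term in $I_W^+$ comes from $dW^+\to U$ and $uW^-\to D$. The last term is Eq.~\eqref{intbound} summed over the four channels. Table~\ref{tab:mom} lists all ingredients at $m_*=5$ TeV.

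\begin{table*}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$N$&2&3&4&5&6\\ \hline
$\gamma_N$&5.556&6.978&8.089&9.003&9.781\\
$u_N(1\,\text{GeV})$&0.12216&0.05511&0.02864&0.01638&0.01005\\
$\delta_N$&0.3200&0.2737&0.2356&0.2039&0.1775\\
$10^3u_N(M_Z)$&41.29&14.11&5.902&2.823&1.488\\
$10^3u_N(m_*)$&28.34&8.795&3.412&1.534&0.7670\\
$I_\gamma$&9.68&10.74&11.66&12.49&13.26\\
$I_Z^+$&4.657&4.152&3.820&3.575&3.383\\
$I_Z^-$&5.249&4.651&4.264&3.983&3.766\\
$I_W^+$&4.896&4.388&4.053&3.806&3.613\\ \hline
$K_N^{(1)}$&0.8024&0.5921&0.5086&0.4712&0.4542\\
$K_N^{(3/2)}$&2.242&1.896&1.667&1.503&1.380\\
$10^6F_N^{(1)}$&469.3&24.49&2.560&0.4081&0.08639\\
$10^6F_N^{(3/2)}$&1312&78.42&8.391&1.302&0.2626
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:mom}Moments entering the production rate at $m_*=5$ TeV.}
\end{table*}

To return to $F(\tau)$ we match a three-parameter form to three consecutive moments, in the spirit of Ref.~\cite{BG}:
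\begin{equation}
F(\tau)=A\,\tau^a\Big(\ln\frac1\tau\Big)^{n-1},\qquad F_N=\frac{A\,\Gamma(n)}{(N+a)^n}.
\end{equation}
We choose moments near the saddle point $N\simeq n/\ln(1/\tau)-a$ of the inverse transform. These are $N=2,3,4$ for $m_*\le4$ TeV, $N=3,4,5$ for 4.5--5.5 TeV, and $N=4,5,6$ for 6 TeV.

At $m_*=5$ TeV and $\sqrt s=13$ TeV, where $2\sigma_0=111.9$ fb, the result is
\begin{align}
I_W=1:&\quad a=0.88,\ \ n=9.86,\ \ F=3.42\times10^{-3},\nonumber\\
I_W=\tfrac32:&\quad a=1.55,\ \ n=11.24,\ \ F=1.19\times10^{-2}.
\end{align}
These fits predict the unused moments $F_2$ and $F_6$ to better than 3\% and 1\%. Using $N=4,5,6$ instead changes $F$ by about 1\%. We assign 5\% to the whole numerical procedure. The rates are given in Table~\ref{tab:rates}.

\begin{table*}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$m_*$ (TeV)&3&4&4.5&5&5.5&6\\ \hline
$\sigma{\cal B}_\gamma$ (fb), $I_W=1$&4.3&0.59&0.23&0.089&0.034&0.013\\
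$\sigma{\cal B}_\gamma$ (fb), $I_W=3/2$&8.5&1.31&0.53&0.206&0.079&0.030\\ \hline
ATLAS limit, Eq.~\eqref{limit} (fb)&0.69&0.39&0.30&0.22&--&--\\
Lower limit on $\Lambda/f$ (TeV), $I_W=1$&7.5&4.9&4.0&3.2&--&--\\
Lower limit on $\Lambda/f$ (TeV), $I_W=3/2$&10.5&7.3&6.0&4.8&--&--
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:rates}Photon-jet rates at $\sqrt s=13$ TeV for $f=1$ and $\Lambda=m_*$, from valence quarks with $Q>2$ GeV. They scale as $(fm_*/\Lambda)^2$. The last three rows give the 95\% C.L. limits from 36.7 fb$^{-1}$ of ATLAS data.}
\end{table*}

As a check, the same method gives the rate of the quartet $U^+$, with $K_N=I_W^+/2-1/[6(N+1)]$. At $m_*=3,4,5$ TeV we find 57, 9.5 and 1.6 fb. Table~II of Ref.~\cite{Panella}, obtained with CalcHEP and different densities, has 60, 9.3 and 1.04 fb. If the emitter density is evaluated at $m_*$, as in that work, our last value becomes 1.2 fb.

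\section{Signal acceptance and SM background}
\label{sec:sig}

The searches~\cite{ATLAS17,CMS17} combine the leading photon with the leading jet and accept events with further jets. Their main angular cut is $|\Delta\eta_{\gamma j}|<\Delta$, with $\Delta=1.6$ for ATLAS and 1.5 for CMS.

The decay distribution of a spin-$1/2$ state is at most linear in the photon direction in its rest frame. The cut is even under reversal of that direction. Its acceptance is therefore $\tanh(\Delta/2)$ for any polarization, the same as for the benchmark $q^*$.

ATLAS quotes an acceptance times efficiency of about 0.50 for the benchmark. For CMS, $\tanh0.75=0.635$, and the quoted photon and trigger efficiencies of 0.80 and 0.95 give 0.48. We reduce both values by two estimated allowances.

The first is for the recoiling quark, which has $p_T^2=Q^2(1-z-Q^2/\hat s)$. Inserting this factor in the moments, with $h_+\le1$, gives for weak-boson exchange
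\begin{equation}
\frac{\langle p_T^2\rangle}{m_*^2}\lesssim\frac{E_N(Q_+)}{(N^2-1)\,I_Z^+}\simeq0.011\qquad(N=4).
\end{equation}
The triplet rate is dominated by photon exchange and has less recoil on average. An accepted decay jet has $p_T\gtrsim m_*/(2\cosh0.8)=0.37m_*$. By Markov's inequality the recoil exceeds this value in at most about 8\% of the events. We allow a loss of 10\%.

The second allowance is for the low-mass tail of the peak. The probability that a quark jet of radius $R_j=0.4$ loses more than a fraction $\epsilon$ of its energy is approximately
\begin{equation}
\frac{2\alpha_s}{3\pi}\,\ln\frac1{R_j^2}\int_0^{1-\epsilon}\!dx\,\frac{1+x^2}{1-x}.
\end{equation}
For $\alpha_s=0.09$ this is 13\% for a mass shift above 4\%, and 9\% for a shift above 7\%. We allow a loss of 20\%. The efficiencies for an event to be selected and to lie in the peak are then
\begin{equation}
\label{eff}
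\epsilon_{\rm ATLAS}=0.36,\qquad \epsilon_{\rm CMS}=0.35 .
\end{equation}

The background is mainly prompt photon plus jet production, and we take it from the data. In 35.9 fb$^{-1}$ the heaviest CMS event has $m_{\gamma j}=4.6$ TeV~\cite{CMS17}. Zero events imply a Poisson mean below 3.0 at 95\% C.L. Allowing for rounding of the mass,
\begin{equation}
\label{bkg}
\sigma_b(m_{\gamma j}>4.65\ \text{TeV})<0.084\ \text{fb}
\end{equation}
after selection. For $m_*\ge5$ TeV this threshold is at least 7\% below the peak, so Eq.~\eqref{eff} applies. For comparison, the $\ell\nu jj$ selection of Ref.~\cite{Panella} leaves a background of 14678 fb.

\section{Mass limits and discovery reach}
\label{sec:limits}

\subsection{Limits from recorded data}

With 36.7 fb$^{-1}$, ATLAS excludes Gaussian peaks with visible cross sections above 0.25--1.1 fb at 3 TeV and above 0.08--0.2 fb at 5 TeV, depending on the width~\cite{ATLAS17}. The narrowest template has a width of 2\%, equal to the detector resolution. It describes our peak, and we associate the lower values with it.

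Dividing by $\epsilon_{\rm ATLAS}$ and interpolating geometrically between the two masses gives
\begin{equation}
\label{limit}
\sigma{\cal B}_\gamma<0.69\ \text{fb}\times0.32^{(m_*/\text{TeV}-3)/2}
\end{equation}
for $3\le m_*/\text{TeV}\le5$. The rates of Table~\ref{tab:rates} cross this line at 4.31 TeV for $I_W=1$ and at 4.94 TeV for $I_W=3/2$.

Near 5 TeV the two experiments can be combined without interpolation. The ATLAS limit there corresponds to 2.9 events. Within rounding this is the Poisson minimum of 3.0, which is reached only when no event lies under the peak. CMS has no event there either. A quartet of 5 TeV would have produced
\begin{equation}
0.206\times(36.7\times0.36+35.9\times0.35)=5.3
\end{equation}
events, and the probability of seeing none is 0.5\%. We thus exclude at 95\% C.L.
\begin{align}
\label{result}
3\ \text{TeV}\le m_*&\le4.3\ \text{TeV}\qquad(I_W=1),\nonumber\\
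3\ \text{TeV}\le m_*&\le5.0\ \text{TeV}\qquad(I_W=3/2).
\end{align}

The lower end is simply the lowest mass at which we have an experimental input. There the predicted rates exceed the limit by factors of 6 and 12. We expect larger margins for lighter states but have not computed them.

Since $\sigma\propto f^2/\Lambda^2$ and ${\cal B}_\gamma$ is constant, the same comparison constrains the $(\Lambda,m_*)$ plane. The bounds on $\Lambda/f$ are listed in Table~\ref{tab:rates}. If only the triplet containing $U^+$ exists, the overall factor $1+\delta_N$ in $K_N^{(1)}$ is absent and the mass limit is 4.1 TeV.

The conclusion is stable under changes of the inputs:
\begin{itemize}
\item Replacing the interpolation by the weaker 3 TeV value at all masses gives 3.9 TeV for $I_W=1$ and 4.3 TeV for $I_W=3/2$.
\item Halving the signal, to cover parton-density, efficiency and higher-order uncertainties, gives 3.8 and 4.4 TeV from Eq.~\eqref{limit} alone.
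\item Our hadronic calculation can be bypassed by inserting the $U^+$ cross sections of Table~II of Ref.~\cite{Panella} into Eq.~\eqref{pdfind}. This gives 3.4 and 4.1 TeV, already comparable to the reach projected there for 3000 fb$^{-1}$.
\end{itemize}

The full Run II data should give more. We have not digitized the limit curves of Refs.~\cite{CMS23,ATLAS26}, but the benchmark masses allow an indirect estimate.

With 35.9 fb$^{-1}$, CMS excluded the $f=1$ benchmark only up to 5.5 TeV. At that mass its visible cross section above 4.65 TeV therefore cannot much exceed 0.084 fb. With 138 fb$^{-1}$, CMS excludes $f=1$ up to 6.0 TeV and $f=0.5$ up to 5.4 TeV~\cite{CMS23}, which indicates a fall by about $4^{1/6}=1.26$ per 100 GeV. The visible cross section excluded at 5.4 TeV is then about $0.084\times1.26/4=0.026$ fb. The quartet gives 0.033 fb at that mass.

This suggests a quartet limit near 5.4 TeV. The estimate assumes that both CMS analyses use the same benchmark cross section, and we do not include it in Eq.~\eqref{result}.

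\subsection{Luminosity needed for discovery}

We adopt the significance of Ref.~\cite{Panella}, $S=N_s/\sqrt{N_s+N_b}$, and count all selected events above 4.65 TeV. The required luminosity is
\begin{equation}
L=S^2\,\frac{\sigma_s+\sigma_b}{\sigma_s^2},\qquad \sigma_s=0.35\,\sigma{\cal B}_\gamma .
\end{equation}
It increases with $\sigma_b$, so Eq.~\eqref{bkg} gives an upper bound on $L$ for $m_*\ge5$ TeV.

At $m_*=5$ TeV, a 3-$\sigma$ effect needs at most about 1100 fb$^{-1}$ for $I_W=1$ and 270 fb$^{-1}$ for $I_W=3/2$. The corresponding values from Table~II of Ref.~\cite{Panella} are $5\times10^6$ and $2\times10^5$ fb$^{-1}$.

For $L=3000$ fb$^{-1}$, $S=3$ and $S=5$ require $\sigma{\cal B}_\gamma=0.050$ and $0.088$ fb. Table~\ref{tab:reach} gives the resulting masses. A mass window around the peak would raise them further.

\begin{table}
\begin{ruledtabular}
\begin{tabular}{lcc}
&$I_W=1$&$I_W=3/2$\\ \hline
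$\ell\nu jj$, 3-$\sigma$, 3000 fb$^{-1}$~\cite{Panella}&3.28&4.14\\
$\ell\nu jj$, 5-$\sigma$, 3000 fb$^{-1}$~\cite{Panella}&3.06&3.88\\ \hline
$\gamma j$, excluded at 95\% C.L.&4.3&5.0\\
$\gamma j$, 3-$\sigma$, 3000 fb$^{-1}$&5.3&5.7\\
$\gamma j$, 5-$\sigma$, 3000 fb$^{-1}$&5.0&5.4
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:reach}Mass reach and limits in TeV, for $f=1$, $\Lambda=m_*$ and $\sqrt s=13$ TeV. The last three rows are the results of this work.}
\end{table}

\section{Conclusions}
\label{sec:concl}

The exotic quarks of the extended weak-isospin model come with partners of the same mass that give a narrow photon-jet resonance. Equation~\eqref{pdfind} ties the rate of that resonance to the $U^+$ rate, whatever the parton densities and couplings.

For $\Lambda=m_*$, the ATLAS and CMS data of 2015--2016 exclude the triplets up to 4.3 TeV and the quartet up to 5.0 TeV. These masses are about 1.0 and 0.9 TeV above the 3-$\sigma$ reach previously projected for 3000 fb$^{-1}$. They also exceed that projection evaluated at $S=1.64$, which is 3.5 and 4.3 TeV. At equal luminosity and significance, the reach increases by 2.0 TeV for $I_W=1$ and by 1.6 TeV for $I_W=3/2$.

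These results are a leading-order reinterpretation. They rely on the estimated efficiencies~\eqref{eff} and on interpolating the ATLAS limit between 3 and 5 TeV. QCD corrections and electroweak Sudakov logarithms are not included, and may each amount to tens of percent. Contact interactions would change both the production rate and ${\cal B}_\gamma$.

The collaborations could sharpen the limits by comparing Table~\ref{tab:rates} with their full Run II curves. If a peak appears, a forward recoil jet and the absence of a gluon decay mode would distinguish these multiplets from ordinary excited quarks.

\end{document}
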